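\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}\def\NN{{\mathbb N}}\def\ZZ{{\mathbb Z}}
\def\SS{{\mathbb S}}
\def\A{{\cal A}}\def\B{{\cal B}}\def\D{{\cal D}}\def\G{{\cal G}}\def\H{{\cal H}}
\def\K{{\cal K}}\def\M{{\cal M}}\def\N{{\cal N}}\def\P{{\cal P}}\def\R{{\cal R}}
\def\Sch{{\cal S}}
\def\eps{\varepsilon}\def\wt{\widetilde}\def\wh{\widehat}\def\ol{\overline}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\sgn{\operatorname{sgn}}
\def\botimes{\mathbin{\overline{\otimes}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\bf Split property and splitting radius for\\ free fields of arbitrary masses and spins}
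\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which free quantum fields in four spacetime dimensions have the split property. For a countable family of bosons and fermions with masses $m_i\ge0$ and spins or helicities $s_i$, it holds if and only if $\sum_i e^{-\beta(m_i+s_i)}<\infty$ for every $\beta>0$. When it fails, we find the splitting radius exactly: the threshold for concentric double cones of radii $r<R$ is the convergence of $\sum_i\exp\big(-2\int_r^R\max(m_i,s_i/\rho)\,d\rho\big)$. This extends the theorem of Longo, Morinelli, Preta and Rehren on a single massless field. It also shows that the splitting distance of a Hagedorn tower of scalar fields is $\beta_H/2$, which was known up to a factor of two. In place of conformal covariance, the proof uses convexity and interpolation on the time axis.
\end{abstract}

\section{Introduction}

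Commuting algebras of local observables need not behave like the algebras of two quantum mechanical subsystems. The split property says that they do, provided the two regions are kept a finite distance apart. It asks that, for regions $O_1\Subset O_2$, there be a type I factor $\B$ with
\[
\A(O_1)\subset\B\subset\A(O_2).
\]
States can then be prepared independently inside $O_1$ and in the causal complement of $O_2$ \cite{B74,DL}. The property is a restriction on the number of local degrees of freedom, and free fields are the natural place to find out how sharp a restriction it is.

For single fields of low spin it is classical \cite{B74,Su,BW86}. Buchholz, D'Antoni and Longo \cite{BDL} derived it for the massless scalar field from the conformal symmetry of the time axis. Longo, Morinelli, Preta and Rehren \cite{LMPR} carried that method over to each massless field of finite helicity. They decomposed the one-particle space under $\textsf{M\"ob}\times\mathrm{SO}(3)$, and obtained the split property and $L^2$-nuclearity for double cones. Massive fields of higher spin have no such symmetry. Nuclearity for them was expected in \cite{DH}, and it is indicated in \cite{Bos} that the phase space analysis of the scalar field adapts to finitely many fields of any spin.

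With infinitely many fields the property can fail \cite{DL}, and quantitative results have concerned scalar particles. For the masses $m_n=(2d_0)^{-1}\log(n+1)$, D'Antoni, Doplicher, Fredenhagen and Longo \cite[Thm.~4.3]{DDFL} proved that concentric double cones are not split if their radii differ by less than $d_0$, and are split if they differ by more than $2d_0$. Herderschee and Kudler-Flam \cite{HKF} recently returned to this model as a description of the Hagedorn spectrum of a string, with inverse Hagedorn temperature $\beta_H=2d_0$. They left the exact distance open.

We treat all particle spectra at once. Let $\A$ be the free field net of a countable family of particles with masses $m_i\ge0$ and spins or helicities $s_i\in\frac12\NN_0$. We show in Theorem \ref{thm:split} that $\A$ has the split property if and only if
\begin{equation}\label{crit}
\sum\nolimits_i e^{-\beta(m_i+s_i)}<\infty\qquad\text{for every }\beta>0 .
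\end{equation}
In that case $L^2$-nuclearity holds to all orders, for arbitrary bounded regions. A single massless particle gives back the theorem of \cite{LMPR}. The theory with one massless field of each helicity is split as well.

When (\ref{crit}) fails, we locate the failure. Put $O_r=\{|t|+|\vec x|<r\}$ and
\begin{equation}\label{Phi}
\Phi_{m,s}(r,R)=\int_r^R\max\Big(m,\frac s\rho\Big)\,d\rho .
\end{equation}
By Theorem \ref{thm:radius}, the inclusion $\A(O_r)\subset\A(O_R)$ is split for all $R$ above, and for no $R$ below, the radius at which $\sum_i e^{-2\Phi_{m_i,s_i}(r,R)}$ starts to converge. Only this single value of $R$ is left undecided. For the model of \cite{DDFL,HKF} the splitting distance is $d_0=\beta_H/2$.

Both statements come from a one-particle estimate, Theorem \ref{thm:one}. The vacuum correlation between $O_r$ and the causal complement of $O_R$ equals $e^{-\Phi_{m,s}(r,R)}$, up to powers of $1+m+s$. A centrifugal barrier would suggest the integrand $\sqrt{m^2+s^2/\rho^2}$ in (\ref{Phi}). Instead, only the spin matters inside the radius $s/m$, and only the mass outside it.

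As in \cite{BDL,LMPR}, we restrict the fields to the time axis and decompose under rotations. Each angular momentum then gives a space of vector-valued entire functions of the energy. The decay due to the mass follows by an argument in the spirit of \cite{Fr}. The main new step is the decay due to the spin, Proposition \ref{prop:spin}. We write a wave function as a function of two particles, one of positive and one of negative energy. We then use the fact that the modular norm of a tensor product does not change when the energy sign of one factor is reversed.

\section{Preliminaries}

Scalar products are linear in the second argument. The Schatten classes are denoted by $\Sch_q$, $q>0$, with (quasi-)norms $\|\cdot\|_q$.

\subsection{Interpolation between two norms}

Let $\SS=\{z=\theta+i\vartheta:|\vartheta|\le\pi/2\}$, with boundary lines $\partial_\pm=\{\vartheta=\pm\pi/2\}$. An {\bf analytic family} of numbers, vectors or operators is a bounded, strongly continuous function on $\SS$ that is holomorphic in the interior. The harmonic measure of the point $0$ is $d\nu=d\theta/(2\pi\cosh\theta)$ on each boundary line. Thus a scalar analytic family satisfies
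\begin{equation}\label{harm}
f(0)=\int f\,d\nu,\qquad \log|f(0)|\le\int\log|f|\,d\nu .
\end{equation}

A {\bf couple} is a Hilbert space $\D$ with two commuting, bounded, positive, injective operators $A_\pm$. It carries the norms
\[
\|F\|_\pm=\|A_\pm^{1/2}F\|,\qquad \|F\|_0=\|(A_+A_-)^{1/4}F\| .
\]
The last one is the geometric mean of the other two \cite{PW}. A space with two Hilbert norms $\|\cdot\|_\pm$ that is complete for $\|\cdot\|_+^2+\|\cdot\|_-^2$ is a couple, with $A_++A_-=1$. We call $F$ {\bf regular} if it has bounded spectrum for $\log(A_-/A_+)$. Regular vectors are dense, and they define analytic families
\begin{equation}\label{Fz}
F_z=(A_-/A_+)^{-iz/2\pi}F,\qquad \|F_z\|_\pm=\|F\|_0\quad(z\in\partial_\pm).
\end{equation}

\begin{lemma}[cf.\ \cite{St}]\label{lem:stein}
Let $L_z:\D\to\D'$ be an analytic family of operators between couples. If $\|L_zF\|_\pm\le C\|F\|_\pm$ for $z\in\partial_\pm$, then $\|L_0F\|_0\le C\|F\|_0$.
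\end{lemma}
\begin{proof}
Apply (\ref{harm}) to $\langle G,(A'_+A'_-)^{1/4}(A'_-/A'_+)^{iz/2\pi}L_zF_z\rangle$, for regular $F$ and $G$.
\end{proof}

The Hilbert tensor product of two couples is a couple in two ways. The {\bf parallel} one has the operators $A_{1,\pm}\otimes A_{2,\pm}$, and the {\bf crossed} one has $A_{1,\pm}\otimes A_{2,\mp}$. The product of the two operators is the same in both cases. Hence
\begin{equation}\label{flip}
\text{\it the parallel and the crossed couple have the same norm }\|\cdot\|_0 .
\end{equation}

\subsection{Standard subspaces and graphs}

A {\bf standard graph} is a closed subspace $\G\subset\K_+\oplus\K_-$ for which both projections $F\mapsto F^\pm$ are injective with dense range. It is the graph of a closed operator $J\Delta^{1/2}$, with $J:\K_+\to\K_-$ unitary and $\Delta$ positive and injective. With $\|F\|_\pm=\|F^\pm\|$ it is a couple, in which $\|F\|_0=\|\Delta^{1/4}F^+\|$ and $F_z^+=\Delta^{-iz/2\pi}F^+$. For an inclusion $\G\subset\wt\G$ of standard graphs, Lemma \ref{lem:stein} shows that
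\[
T:\Delta^{1/4}F^+\mapsto\wt\Delta^{1/4}F^+\qquad(F\in\G)
\]
extends to a contraction of $\K_+$. These contractions multiply along chains of inclusions.

A closed real subspace $H\subset\H$ is {\bf standard} if $H\cap iH=\{0\}$ and $H+iH$ is dense. Its Tomita operator $h+ih'\mapsto h-ih'$, regarded as a linear map into the conjugate space $\ol\H$, has a standard graph, and $\Delta$ is the modular operator $\Delta_H$. Thus $T$ is defined for an inclusion $H\subset\wt H$ of standard subspaces. Let $\wt H'=\{k:\Im\langle k,\wt H\rangle=0\}$. We define the {\bf correlation} of the inclusion by
\[
\gamma=\sup\big\{\langle k,h\rangle:\ h\in H,\ k\in\wt H',\ \|h\|=\|k\|=1\big\}.
\]
It is the norm of the product of the real orthogonal projections onto $H$ and $\wt H'$. We have $\gamma\le\|T\|$, because $\langle k,h\rangle=\langle\wt\Delta^{-1/4}k,T\Delta^{1/4}h\rangle$, while $\|\Delta^{1/4}h\|\le\|h\|$ and $\|\wt\Delta^{-1/4}k\|\le\|k\|$.

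Conversely, a standard graph $\G$ gives the standard subspace
\begin{equation}\label{HG}
H_\G=\{F^+\oplus\ol{F^-}:F\in\G\}\subset\K_+\oplus\ol{\K_-}.
\end{equation}
Its Tomita operator is $F^+\oplus\ol{G^-}\mapsto G^+\oplus\ol{F^-}$ for $F,G\in\G$. So the operator $T$ of $H_\G\subset H_{\wt\G}$ is unitarily equivalent to the direct sum of that of $\G\subset\wt\G$ and its conjugate.

\subsection{Second quantization}\label{s:secq}

Let $\H=\H_b\oplus\H_f$, and let $H=H_b\oplus H_f$ be standard. Let $\mathrm F$ be the tensor product of the Bose Fock space over $\H_b$ and the Fermi Fock space over $\H_f$. We write $\Omega$ for the vacuum, $\omega$ for its state, $\Gamma$ for second quantization, and $\varphi(h)=a^*(h)+a(h)$. The von Neumann algebra $\R(H)$ is generated by $e^{i\varphi(h)}$, $h\in H_b$, and by $\varphi(h)$, $h\in H_f$. Its commutant contains $e^{i\varphi(k)}$, $k\in H_b'$, and $i(-1)^{N_f}\varphi(ik)$, $k\in H_f'$, where $N_f$ is the fermion number.

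The vector $\Omega$ is cyclic and separating for $\R(H)$, with modular operator $\Gamma(\Delta_H)$ \cite{EO,Foit}. Therefore, for $H\subset\wt H$,
\begin{equation}\label{GT}
\Delta_{\R(\wt H)}^{1/4}\Delta_{\R(H)}^{-1/4}\subset\Gamma(T).
\end{equation}
If $\|T\|<1$, then $\Gamma(T)\in\Sch_q$ if and only if $T\in\Sch_q$. Indeed, the trace of $\Gamma(|T|^q)$ is $\det(1-|T|^q)^{-1}$ for bosons and $\det(1+|T|^q)$ for fermions.

We shall use two results of Borchers \cite[Sect.~III]{Bo}.
\begin{itemize}\itemsep0mm
\item[(B1)] Let $U(t)$ be a one-parameter unitary group with positive generator, and let $e,f$ be projections with $ef=0$. If $U(t)fU(t)^*$ commutes with $e$ for small $|t|$, then $eU(t)fU(t)^*=0$ for all $t$.
\item[(B2)] Consider a local, translation covariant, weakly additive net in a positive energy vacuum representation, and double cones $O\Subset\wt O$. Every non-zero projection in the algebra of $O$ is equivalent to $1$ in the algebra of $\wt O$.
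\end{itemize}

\section{One-particle nets}

\subsection{Free fields of mass $m$ and spin $s$}\label{s:fields}

Fix $m\ge0$ and $s\in\frac12\NN_0$. We use the Bargmann--Wigner description \cite{BaW}, with symmetric multispinors written as polynomials. If $X\in\CC^2$ is the upper half of a Dirac spinor and $Y\in\CC^2$ is $i$ times the lower half, the Dirac equation reads
\begin{equation}\label{dirac}
i(\vec p\cdot\vec\sigma)X=(E+m)Y,\qquad -i(\vec p\cdot\vec\sigma)Y=(E-m)X .
\end{equation}
For real $|E|>m$, put $p=\sqrt{E^2-m^2}$. Let $\Sigma_E$ be the set of solutions $(\vec p,X,Y)$ with $\vec p$ real, $|\vec p\,|=p$, and the covariant normalization $|X|^2=|E+m|$.

Let $Z$ be the $2\times2$ matrix with rows $X$ and $Y$. For $X\ne0$, the map $\vec p\mapsto i(\vec p\cdot\vec\sigma)X$ is a similarity of $\RR^3$ onto the real orthogonal complement of $X$. So $Z$ determines $\vec p$, and
\begin{equation}\label{Sigma}
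\Sigma_E\cong\{Z:\Re ZZ^*=D_E\},\qquad D_E=\sgn(E)\,(E+m\sigma_3)>0 .
\end{equation}
This is a homogeneous space of the group $\mathrm O(4)$ acting on the rows. Under its invariant probability measure, $\vec p$ and $X$ are independent and uniformly distributed on their spheres. We write $\|\cdot\|_E$ for the $L^2$-norm of this measure.

By an {\bf admissible polynomial} we mean a homogeneous polynomial of degree $2s$ in $(X,Y)$. If $m=0$, we require it to depend only on the Weyl spinor $X-iY$. Let $\K_\pm$ be the space of functions $F$ on $\bigcup_{\pm E>m}\Sigma_E$ that are admissible polynomials for each fixed $(E,\vec p\,)$, with
\begin{equation}\label{norm}
\|F\|_\pm^2=\int_{\pm E>m}\|F(E)\|_E^2\;p\,dE<\infty .
\end{equation}
For an open set $O$, let $\G(O)\subset\K_+\oplus\K_-$ be the closure of the space of functions
\begin{equation}\label{test}
F(E,\vec p,X,Y)=\int e^{i(Et-\vec p\cdot\vec x)}f(t,\vec x;X,Y)\,dt\,d^3x ,
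\end{equation}
where $f$ is a test function supported in $O$, with values in the admissible polynomials.

The operator $\varphi(F^+\oplus\ol{F^-})$ is $\Psi(f)+\Psi(f)^*$, where $\Psi$ is the complex free field of mass $m$ and spin $s$. It is quantized with Bose statistics for integer $s$ and with Fermi statistics otherwise. By locality and the Reeh--Schlieder property, $\G(O)$ is a standard graph for every bounded $O\ne\varnothing$.

If $m=0<s$, we put $H_{m,s}(O)=H_{\G(O)}$. This is the one-particle net of the helicities $\pm s$ considered in \cite{LMPR}. In all other cases $\Psi$ consists of two independent neutral fields, so that $H_{\G(O)}=H_{m,s}(O)\oplus H_{m,s}(O)$, where $H_{m,s}$ is the net of the irreducible representation $(m,s)$. In either case, inclusions in the nets $H_{m,s}$ and $H_\G$ have the same correlation. The operators $T$ for $H_{m,s}$ and for $\G$ have the same singular values, up to a doubling of multiplicities.

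The {\bf free field net} of a non-empty countable family $(m_i,s_i)$, with repetitions allowed, is
\[
\A(O)=\R(H(O)),\qquad H(O)=\bigoplus\nolimits_i H_{m_i,s_i}(O).
\]

\subsection{Inclusions and time translations}

In this subsection, $\G\subset\wt\G$ are standard graphs and $E$ is an injective self-adjoint operator on $\K_+\oplus\K_-$ that preserves both summands. We assume, for some $d>0$, that
\[
\pm E\ge m\ge0\ \text{ on }\K_\pm,\qquad e^{itE}\G\subset\wt\G\ \text{ for }|t|\le d .
\]
This applies to $\G(O_1)\subset\G(O_2)$ when $O_1\Subset O_2$. For $O_r\subset O_R$ one can take $d=R-r$. The next lemma is a variant of the continuation arguments in \cite{Fr,BDL2}.

\begin{lemma}\label{lem:tube}
Let $t(z)$ be a scalar analytic family with $t(0)=0$, $t(\RR)\subset[-d,d]$, and $\pm\Im t(z)\ge0$ for $\pm\Im z\ge0$. For any analytic family $G_z$ in $\G$, put
\[
v(z)=\wt\Delta^{i\theta/2\pi}e^{it(z)E}G_z^+\ \ \text{on }\partial_+,\qquad
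v(z)=\wt\Delta^{i\theta/2\pi}\wt J^*e^{it(z)E}G_z^-\ \ \text{on }\partial_- .
\]
Then $\wt\Delta^{1/4}G_0^+=\int v\,d\nu$ and $\log\|\wt\Delta^{1/4}G_0^+\|\le\int\log\|v\|\,d\nu$.
\end{lemma}
\begin{proof}
Let $k$ have bounded spectrum for $\log\wt\Delta$. With the powers of $\wt\Delta$ understood to act on $k$, define
\[
f(z)=\begin{cases}
\langle k,\wt\Delta^{1/4+iz/2\pi}e^{it(z)E}G_z^+\rangle,&\Im z\ge0,\\
\langle k,\wt\Delta^{-1/4+iz/2\pi}\wt J^*e^{it(z)E}G_z^-\rangle,&\Im z\le0 .
\end{cases}
\]
Each expression is bounded and continuous on its half of $\SS$, and holomorphic inside it. They agree for real $z$, since then $e^{it(z)E}G_z\in\wt\G$. So $f$ is an analytic family with boundary values $\langle k,v\rangle$, and (\ref{harm}) applies.
\end{proof}

Our usual choice is $t(z)=d\tanh(z/2)$. On the boundary it has
\begin{equation}\label{tau}
\tau:=|\Im t(z)|=d/\cosh\theta .
\end{equation}

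\begin{proposition}\label{prop:mass}
\begin{itemize}\itemsep0mm
\item[(a)] $\|T\xi\|<\|\xi\|$ for every $\xi\ne0$. In particular, $\|T\|<1$ if $T$ is compact.
\item[(b)] $\|T\|\le e^{-md}$.
\item[(c)] Suppose that, for some $\beta\ge d$, the map $B:\Delta^{1/4}F^+\mapsto e^{-\beta|E|}F$, $F\in\G$, extends to an operator that lies in every $\Sch_q$. Then $T$ lies in every $\Sch_q$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $F$ be regular, put $\xi=\Delta^{1/4}F^+$, and take $G_z=F_z$. On $\partial_+$ we have $F_z^+=\Delta^{-i\theta/2\pi}\xi$, and on $\partial_-$ we have $F_z^-=J\Delta^{-i\theta/2\pi}\xi$. By Lemma \ref{lem:tube}, $T$ is an average of the operators $e^{-\tau|E|}$, multiplied on both sides by unitaries. Each of these strictly decreases the norm of every non-zero vector.

(b) Take $G_z=F_z$ and $t(z)=d\tanh(\varrho z)$, with $0<\varrho<1$. Then
\[
\log\|T\|\le-m\int|\Im t|\,d\nu=-\frac{md}\pi\int_\RR\frac{\sin\pi\varrho}{\cosh2\varrho\theta+\cos\pi\varrho}\;\frac{d\theta}{\cosh\theta}.
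\]
The first factor of the integrand has integral $\pi$, and it concentrates at $\theta=0$ as $\varrho\to1$.

(c) The components of $B$ are $B^+=e^{-\beta|E|}\Delta^{-1/4}$ and $B^-=e^{-\beta|E|}J\Delta^{1/4}$. Take the usual $t(z)$ and $G_z^+=\Delta^{it(z)/4\beta}F_z^+$. Then $\|v(z)\|/\|\xi\|$ is at most the norm of $e^{-\tau|E|}\Delta^{-\tau/4\beta}$ on $\partial_+$, and of $e^{-\tau|E|}J\Delta^{\tau/4\beta}$ on $\partial_-$. Since $\tau\le\beta$, the Heinz inequality bounds these norms by $\|B^\pm\|^{\tau/\beta}$. Hence
\[
\|T\|\le\max\nolimits_\pm\|B^\pm\|^\alpha,\qquad \alpha=\int\frac\tau\beta\,d\nu=\frac{2d}{\pi\beta}.
\]
The graphs of the $l$-th exterior powers of $J\Delta^{1/2}$ and $\wt J\wt\Delta^{1/2}$ satisfy the same assumptions, with the total energy in place of $E$. Applied to them, the inequality gives
\[
s_l(T)^l\le\prod\nolimits_{k\le l}s_k(T)\le\prod\nolimits_{k\le l}s_k(B)^\alpha
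\]
for the singular values. Since $s_k(B)$ decays faster than any power of $k$, so does $s_l(T)$.
\end{proof}

\section{Time-axis theory for arbitrary mass and spin}
\label{s:axis}

Throughout this section, $0<r<R$ are fixed. The letters $C,c$ denote positive constants that depend only on $r$ and $R$, and on the Schatten exponent $q$ where it occurs. They never depend on mass, spin or angular momentum.

\subsection{Polynomials and entire functions}

Let $\P_l$ be the space of holomorphic polynomials of degree at most $l$ in the entries of $Z$. The group $\mathrm U(2)$ acts on it by right multiplication, and preserves all the norms $\|\cdot\|_E$. Its spaces of highest weight vectors are
\[
V_{n,n'}=\big\{Q(X_1,Y_1)\,(\det Z)^{n-n'}:\ Q\text{ homogeneous of degree }2n'\big\},
\]
where $n'\in\frac12\NN_0$ and $n-n'\in\NN_0$. The elements of $V_{n,n'}$ are homogeneous of degree $2n$, and they generate irreducible representations of dimension $2n'+1$. The orthogonal projection $\Pi_{n,n'}$ onto $V_{n,n'}$ is an integral over $\mathrm U(2)$, so it does not depend on $E$. We also need the convex sets
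\[
\wh\Sigma_E=\{Z:\Re ZZ^*\le D_E\}.
\]

\begin{lemma}\label{lem:sup}
For $f\in\P_l$ and $|E|>m$, we have $\sup_{\wh\Sigma_E}|f|\le(l+1)^7\|f\|_E$. In particular, $\|f\|_{E'}\le(l+1)^7\|f\|_E$ whenever $D_{E'}\le D_E$.
\end{lemma}
\begin{proof}
First let $f\in V_{n,n'}$. Regard the two columns of $Z$ as real $2\times2$ matrices $Z_1,Z_2$, so that $\Re ZZ^*=Z_1Z_1^T+Z_2Z_2^T$. For fixed $Z_1$, the points of $\wh\Sigma_E$ are given by $Z_2=(D_E-Z_1Z_1^T)^{1/2}K$, with $K$ a real contraction. Since $\det Z$ is real linear in $K$, the function $|f|$ is convex in $K$. It is therefore maximal at an orthogonal $K$, that is, on $\Sigma_E$.

The real polynomials of degree at most $l$ in eight variables span an $\mathrm O(4)$-invariant space of functions on $\Sigma_E$, of dimension at most $(l+1)^8$. Its reproducing kernel is constant on the diagonal. Hence $\sup_{\Sigma_E}|f|\le(l+1)^4\|f\|_E$.

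For general $f$, Schur orthogonality gives
\[
f=\sum\nolimits_{n,n'}(2n'+1)\int_{\mathrm U(2)}g\,\Pi_{n,n'}\,g^{-1}f\,dg .
\]
There are at most $(l+1)^2$ terms, $2n'+1\le l+1$, and $\wh\Sigma_E$ is $\mathrm U(2)$-invariant.
\end{proof}

Let $V\subset\P_l$ be a subspace spanned by homogeneous polynomials. We denote by $\D_\rho(V)$ the space of $V$-valued entire functions $F(E)$ of exponential type at most $\rho$, for which both norms (\ref{norm}) are finite. The space $\D^\flat_\rho(V)$ is defined in the same way, with $dE$ in place of $p\,dE$.

We record some qualitative properties of these spaces. The constants implicit in them are not uniform, and will enter no estimate. Homogeneous components $F^{(k)}$ of different degrees $k$ are orthogonal. On polynomials of degree $k$, the norm $\|\cdot\|_E$ is comparable to $|E|^{k/2}$ times a fixed norm, for $|E|\ge m+1$. Moreover, for a band-limited function, the $L^2$-norm outside a bounded interval controls the full $L^2$-norm. So $\|F\|_+^2+\|F\|_-^2$ is equivalent to
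\begin{equation}\label{sob}
\sum\nolimits_k\int_\RR|F^{(k)}(E)|^2(1+|E|)^{k+1}dE
\end{equation}
on $\D_\rho(V)$. The same holds on $\D_\rho^\flat(V)$, with exponent $k$.

By the Paley--Wiener theorem, the elements of either space are thus the Fourier transforms of Sobolev functions supported in $[-\rho,\rho]$. In particular, both spaces are couples, and the transforms of $C_0^\infty(-\rho,\rho)\otimes V$ are dense in them. Up to a constant times the norm of $F$, we have $|F(E)|\le e^{\rho|\Im E|}$ on $\CC$ and $|F^{(k)}(E)|\le(1+|E|)^{-k/2}$ on $\RR$.

On both spaces we define
\begin{equation}\label{Mz}
M_zF(E)=e^{-z^2}\int_0^1e^{\rho u(1-\cosh z)}F(E-iu\sinh z)\,du,\qquad z\in\SS .
\end{equation}
In the time variable, $M_z$ is multiplication by $e^{-z^2}\int_0^1e^{u(\rho-\rho\cosh z+t\sinh z)}du$. This function and each of its $t$-derivatives are bounded for $|t|\le\rho$ and $z\in\SS$. So $M_z$ is an analytic family, with $M_0=1$. On the boundary it is a one-sided average: for $\rho\le R$,
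\begin{equation}\label{Mb}
M_zF(E)=\frac1{\cosh\theta}\int_0^{\cosh\theta}w_z(u)\,F(E\pm u)\,du,\qquad |w_z|\le C\qquad(z\in\partial_\pm).
\end{equation}

\subsection{Decomposition under rotations}

Let $j\ge0$ run through $s+\ZZ$, with $j\ge s$ if $m=0$. Put
\[
n=\max(j,s),\qquad n'=\min(j,s),\qquad \Lambda=(2n+1)^7 .
\]
For $m>0$, let $V_j=V_{n,n'}$. For $m=0$, let $V_j\subset V_{n,n'}$ be the line through $(X_1-iY_1)^{2s}(\det Z)^{j-s}$. In both cases the orthogonal projection $\Pi$ onto $V_j$ is independent of $E$, because for $m=0$ the norms $\|\cdot\|_E$ on $V_{n,n'}$ are all proportional. Let $\K_\pm^j$ be the space of $V_j$-valued functions on $\pm E>m$, with the norm (\ref{norm}).

The following takes the place of the decomposition in \cite[Sect.~4]{LMPR}.

\begin{proposition}\label{prop:dec}
There are unitary identifications $\K_\pm=\bigoplus_j\K_\pm^j\otimes\CC^{2j+1}$ that preserve $E$, and under which
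\[
\G(O_\rho)=\bigoplus\nolimits_j\D_\rho(V_j)\otimes\CC^{2j+1}\qquad\text{for every }\rho>0 .
\]
\end{proposition}
\begin{proof}
The rotation group $\mathrm{SU}(2)$ preserves $\G(O_\rho)$, so it suffices to describe the highest weight vectors of spin $j$. At fixed $E$, this spin has multiplicity $2n'+1$ if $m>0$, and multiplicity one if $m=0$.

The functions $X_1$ and $Y_1$ are highest weight vectors of spin $\frac12$, the function $\eta=p_1-ip_2$ is one of spin $1$, and $\det Z$ is invariant. By counting dimensions, the highest weight vectors of spin $j$ are
\begin{equation}\label{hw}
Q_E(X_1,Y_1)\,(\det Z)^{s-j}\quad(j<s),\qquad Q_E(X_1,Y_1)\,\eta^{j-s}\quad(j\ge s),
\end{equation}
with $Q_E$ homogeneous of degree $2n'$. If $m=0$, then $Q_E$ is a multiple of $(X_1-iY_1)^{2s}$. On $\Sigma_E$, equation (\ref{dirac}) gives $\eta=i\sgn(E)(X_1\ol{Y_2}-\ol{X_2}Y_1)$. Complex conjugation of the second column of $Z$ preserves the measure. So replacing $\eta$ by $\det Z$ in (\ref{hw}) preserves $\|\cdot\|_E$, and this defines the identification.

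Suppose that the coefficients of $Q_E$ are Fourier transforms of functions in $C_0^\infty(-\rho,\rho)$. Then (\ref{hw}) is the transform of a distribution supported on the time axis. Mollifying it in $\vec x$ shows that (\ref{hw}) lies in $\G(O_\rho)$. This proves the inclusion $\supset$.

Conversely, let $F$ be a function (\ref{test}) with $f$ supported in $O_\rho$. After averaging $f$ over rotations, we may assume that $F$ has the form (\ref{hw}). By analytic continuation at fixed real $E$, this form persists on the complex solutions of (\ref{dirac}) with $\vec p^{\,2}=E^2-m^2$. For any $X_1,Y_1$, one such solution is
\begin{gather*}
p_1-ip_2=1,\qquad p_1+ip_2=-m^2,\qquad p_3=E,\\
X_2=-EX_1-i(E+m)Y_1,\qquad Y_2=-EY_1+i(E-m)X_1 .
\end{gather*}
Along these solutions, (\ref{test}) is an entire function of $E$ of type at most $\rho$, since $|t|+|\vec x|<\rho$ on the support of $f$. If $j\ge s$, this function is $Q_E(X_1,Y_1)$, and we are done.

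If $j<s$, then $m>0$. Taking $(X_1,Y_1)=(\cos\alpha,\sin\alpha)$ gives $\det Z=i(E-m\cos2\alpha)$. The polynomial $Q_E$ is determined by its values at any $2j+1$ angles $\alpha\in(0,\pi/2)$. So it continues meromorphically in $E$, with poles at most at the corresponding points $m\cos2\alpha$. Two disjoint choices of angles show that there are no poles. Division by a polynomial does not increase the type.
\end{proof}

We write $T^j_{\rho',\rho}$ for the operator $T$ of the inclusion $\D_\rho(V_j)\subset\D_{\rho'}(V_j)$.

\subsection{Upper bounds}

For $m=0$, conformal covariance gives $\|T^j_{\rho,r}\|=(r/\rho)^{n+1}$ \cite{BDL,LMPR}. We now show that this rate survives for every mass.

\begin{proposition}\label{prop:spin}
For $r\le\rho\le R$, we have $\|T^j_{\rho,r}\|\le C(n+1)^{15}(r/\rho)^n$.
\end{proposition}
\begin{proof}
Put $\eps=r/(2n+2)$ and $\kappa=(\rho-2\eps)/r$. Then $\kappa\ge\frac n{n+1}\cdot\frac\rho r$, so $\kappa^{-n}\le e\,(r/\rho)^n$. If $\kappa\le1$, the claim follows from $\|T^j_{\rho,r}\|\le1$. We therefore assume $\kappa>1$, and set
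\[
a=\tfrac12(\kappa+1),\qquad b=\tfrac12(\kappa-1),\qquad \rho_1=ar+\eps,\qquad \rho_2=br+\eps .
\]
Thus $a-b=1$, $a+b=\kappa$ and $\rho_1+\rho_2=\rho$. Consider
\[
\D=\D_{\rho_1}(\P_{2n})\otimes\D^\flat_{\rho_2}(\P_{2n}).
\]
Its elements are functions $G(E_1,Z_1;E_2,Z_2)$, where $Z_1,Z_2$ now denote two complex $2\times2$ matrices.

\smallskip
{\it Step 1: into the crossed couple.} Fix $\chi_0\in C_0^\infty(-1,1)$ with integral $1$, and let $\chi(u)=\int\chi_0(t)e^{i\eps ut}dt$. For $F\in\D_r(V_j)$, define
\[
\delta F(E_1,Z_1;E_2,Z_2)=\chi(E_1-E_2)\;F\Big(aE_1-bE_2,\ \frac{aZ_1+bZ_2}{\sqrt\kappa}\Big).
\]
Its Fourier transform is supported in $[-\rho_1,\rho_1]\times[-\rho_2,\rho_2]$. The substitution $E=aE_1-bE_2$, $u=E_1-E_2$ has Jacobian of modulus one. Since $\chi$ decays rapidly, (\ref{sob}) shows that $\delta:\D_r(V_j)\to\D$ is bounded.

Let $E_1>m$ and $E_2<-m$, so that $E\ge E_1$. Let $Z_1\in\Sigma_{E_1}$, $Z_2\in\Sigma_{E_2}$, and $Z=(aZ_1+bZ_2)/\sqrt\kappa$. The matrix $\Re ZZ^*$ is a convex quadratic function of $Z$, and $a+b=\kappa$. Hence
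\[
\Re ZZ^*\le aD_{E_1}+bD_{E_2}=a(E_1+m\sigma_3)-b(E_2+m\sigma_3)=E+m\sigma_3=D_E .
\]
The last step but one uses $a-b=1$. By Lemma \ref{lem:sup}, $|\delta F|\le\Lambda|\chi(u)|\,\|F(E)\|_E$ at these points. We integrate against $p(E_1)\,dE_1dE_2$ and use $p(E_1)\le p(E)$. The case $E_1<-m$, $E_2>m$ is symmetric. In the crossed couple we thus have $\|\delta F\|_\pm\le\Lambda\|\chi\|_{L^2}\|F\|_\pm$, and Lemma \ref{lem:stein} gives
\begin{equation}\label{step1}
\|\delta F\|_0\le C\Lambda\,\eps^{-1/2}\|F\|_0 .
\end{equation}

{\it Step 2: out of the parallel couple.} Restriction to the diagonal $E_1=E_2$, $Z_1=Z_2$ is a bounded map $\D\to\D_\rho(\P_{4n})$. This follows from (\ref{sob}) and the pointwise bound in the second variable, since types and degrees add. Let $L_z:\D\to\D_\rho(V_j)$ be the composition of $1\otimes M_z$, this restriction, and $\Pi$. It is an analytic family.

Let $z\in\partial_+$, $E>m$ and $Z\in\Sigma_E$. Then $Z\in\wh\Sigma_{E_2}$ for every $E_2\ge E$. By (\ref{Mb}), the Cauchy--Schwarz inequality and Lemma \ref{lem:sup},
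\[
\big|(1\otimes M_z)G(E,Z;E,Z)\big|^2\le C\Lambda^2\int_{E_2>m}\|G(E,Z;E_2,\cdot\,)\|_{E_2}^2\,dE_2 .
\]
We integrate over $Z\in\Sigma_E$ and against $p\,dE$, and recall that $\Pi$ is an orthogonal projection. The line $\partial_-$ is symmetric. In the parallel couple we thus have $\|L_zG\|_\pm\le C\Lambda\|G\|_\pm$ on $\partial_\pm$, and hence
\begin{equation}\label{step2}
\|L_0G\|_0\le C\Lambda\|G\|_0 .
\end{equation}

{\it Step 3: composition.} By (\ref{flip}), the norms on $\D$ in (\ref{step1}) and (\ref{step2}) coincide. By homogeneity,
\[
L_0\,\delta F(E,Z)=F(E,\sqrt\kappa Z)=\kappa^nF(E,Z).
\]
Therefore $\kappa^n\|T^j_{\rho,r}\|\le C\Lambda^2\eps^{-1/2}$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:HS}
Let $0<\rho\le R$ and $\eps>0$.
\begin{itemize}\itemsep0mm
\item[(a)] $\|T^j_{\rho+\eps,\rho}\|_2\le C(n+1)^8\eps^{-1/2}$.
\item[(b)] For $F\in\D_\rho(V_j)$, the norm of $e^{-4\rho|E|}F$ in $\K^j_+\oplus\K^j_-$ is at most $\sqrt2\,\Lambda\|F\|_0$.
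\end{itemize}
\end{lemma}
\begin{proof}
(a) Apply Lemma \ref{lem:tube} to $G_z=M_zF_z$, with $t(z)=\eps\tanh(z/2)$. It expresses $T^j_{\rho+\eps,\rho}$ as a $\nu$-average of the operators $e^{-\tau|E|}M_z$ on $\K^j_\pm$, multiplied on both sides by unitaries. Here $M_z$ is the integral operator (\ref{Mb}).

For $\pm E>m$ and $u\ge0$, the identity map from $(V_j,\sqrt{p(E\pm u)}\,\|\cdot\|_{E\pm u})$ to $(V_j,\sqrt{p(E)}\,\|\cdot\|_E)$ has norm at most $\Lambda$. By (\ref{Mb}) and (\ref{tau}),
\[
\|e^{-\tau|E|}M_z\|_2^2\le\frac{C\Lambda^2\dim V_j}{\cosh\theta}\int_0^\infty e^{-2\tau E}dE=\frac{C\Lambda^2\dim V_j}{2\eps},
\]
and $\dim V_j\le2n+1$.

(b) Fix $E_*>m$, and for $m<|E|<E_*$ put
\[
L_zF(E)=e^{-4\rho|E|\cosh z}\,F(E-4i|E|\sinh z).
\]
Since $|\Re\sinh z|\le\Re\cosh z$ on $\SS$, this is an analytic family of operators from $\D_\rho(V_j)$ to $\K_+^j\oplus\K_-^j$. We regard the target as a couple with $A_\pm=1$.

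On $\partial_\pm$ the exponential has modulus one, and $F$ is evaluated at $E'=E\pm4|E|\cosh\theta$. There $\pm E'\ge3|E|$, so $D_{E'}\ge D_E$ and $p(E')\ge p(E)$. Also $|dE'/dE|\ge1$. Hence $\|L_zF\|^2\le2\Lambda^2\|F\|_\pm^2$ by Lemma \ref{lem:sup}. Apply Lemma \ref{lem:stein} and let $E_*\to\infty$.
\end{proof}

\subsection{The lower bound and the correlation rate}

Let $\gamma_{m,s}(r,R)$ and $T_{m,s}(R,r)$ be the correlation and the operator $T$ of the inclusion $H_{m,s}(O_r)\subset H_{m,s}(O_R)$. Put $N=1+m+s$.

\begin{proposition}\label{prop:lower}
$\gamma_{m,s}(r,R)\ge cN^{-10}e^{-\Phi_{m,s}(r,R)}$.
\end{proposition}
\begin{proof}
We work in the sector $j=s$, with the space $V_{s,s}$. If $m=0$, then $\D_\rho(V_{s,s})$ is an orthogonal sum of copies of $\D_\rho(V_s)$, by an identification independent of $\rho$, so the correlation is the same. Put
\[
\lambda=s+2,\qquad \mu(\rho)=\max(m,\lambda/\rho),\qquad W(\rho)=\rho\mu(\rho)-\lambda\log(2\mu(\rho)).
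\]
Then $W'=\mu$, so that $W(R)-W(r)\le\Phi_{m,s}(r,R)+2\log(R/r)$. We use the coordinates $x=(X_1+Y_1)/\sqrt2$ and $y=(X_1-Y_1)/\sqrt2$, in which $E+m\sigma_3$ becomes $E+m\sigma_1$. In particular, $|x|^2\le|E|$ on $\Sigma_E$.

\smallskip
{\it A vector localized in $O_r$.} Let $r_1=\lambda/\mu(r)\le r$, and define $A>0$ by $A^\lambda=\lambda!\,(2/r_1)^\lambda$. With the Bessel function $J_\lambda$, put
\[
F(E,Z)=g(E)\,x^{2s},\qquad g(E)=(A/E)^\lambda J_\lambda(r_1E)\,\cos\big((r-r_1)\sqrt{E^2-m^2}\big).
\]
The function $g$ is entire of type $r$, and $|g(E)|\le\min(1,(A/|E|)^\lambda)$ for real $|E|\ge m$. So $F\in\D_r(V_{s,s})$ and $\|F\|_\pm\le A^{s+1}$. Since $A\ge2/r$, Stirling's formula gives
\[
\|F\|_\pm\le C\sqrt\lambda\;e^{-\lambda}\,(2\mu(r))^\lambda .
\]
On the imaginary axis, $g\ge\frac12e^{m(r-r_1)}=\frac12e^{r\mu(r)-\lambda}$. Hence
\begin{equation}\label{int}
\inf\nolimits_{i\RR}\,g\ \ge\ c\,\lambda^{-1/2}e^{W(r)}\,\|F\|_\pm .
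\end{equation}

{\it A vector in the symplectic complement for $O_R$.} Write $\mu=\mu(R)$, so that $\mu\ge m$ and $\mu\ge2/R$. For $z\in\SS$, let $E(z)=-i\mu\sinh z$. Let $Z(z)$ have second column zero, and first column given by
\[
x(z)=\sqrt{2\mu}\,\cosh(z/2),\qquad y(z)=-im\sqrt{2/\mu}\,\sinh(z/2).
\]
On $\partial_\pm$ we have
\[
E(z)=\pm\mu\cosh\theta,\qquad |x|^2=\mu\cosh\theta,\qquad \Re\ol xy=\pm m,\qquad |y|^2=\frac{m^2}\mu\cosh\theta\le\mu\cosh\theta .
\]
Thus $Z(z)\in\wh\Sigma_{E(z)}$ there, for $\theta\ne0$. For $G\in\D_R(V_{s,s})$, define
\[
\Theta(G)=\int_\RR G\big(E(z),Z(z)\big)\,e^{-R\mu\cosh z-z^2}\cosh z\;dz .
\]
Since $|\Im E(z)|\le\mu\Re\cosh z$, the integrand has Gaussian decay throughout $\SS$. So the contour can be moved to either line $\partial_\pm$. There $|\cosh z|=|\sinh\theta|$ and $p\,|dE|\ge\mu^2\sinh^2\theta\,|d\theta|$. Lemma \ref{lem:sup} and the Cauchy--Schwarz inequality give $|\Theta(G)|\le C\Lambda\|G\|_\pm$, for both signs.

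Hence there are vectors $k^\pm$ in this sector, with $\|k^\pm\|\le C\Lambda$, such that $\langle k^+,G^+\rangle=\langle k^-,G^-\rangle=\Theta(G)$ for all $G$. For $k=k^+\oplus\ol{k^-}$ we get
\[
\langle k,G^+\oplus\ol{G^-}\rangle=2\Re\Theta(G).
\]
This is real, so $k$ lies in the symplectic complement of the subspace (\ref{HG}) for $O_R$.

\smallskip
{\it The pairing.} The integrand of $\Theta(F)$ is positive on $\RR$. Keeping only $|z|\le(R\mu)^{-1/2}$, we find
\[
\Theta(F)\ge c\,(2\mu)^se^{-R\mu}\mu^{-1/2}\inf\nolimits_{i\RR}g\ \ge\ c\,\mu^{-5/2}e^{-W(R)}\inf\nolimits_{i\RR}g .
\]
Now use (\ref{int}), together with $\lambda,\mu\le CN$ and $\Lambda\le CN^7$.
\end{proof}

\begin{theorem}\label{thm:one}
Let $0<r<R$ and $q>0$. There are constants $C,c$ such that, for all $m\ge0$ and $s\in\frac12\NN_0$,
\[
C^{-1}N^{-10}e^{-\Phi_{m,s}(r,R)}\le\gamma_{m,s}(r,R)\le\|T_{m,s}(R,r)\|_q\le CN^c\,e^{-\Phi_{m,s}(r,R)} .
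\]
\end{theorem}
\begin{proof}
Only the last inequality remains. Fix $j$, and put $N_j=1+m+n$ and $R'=R-(R-r)/(2N_j)$. Let $\rho$ be the point of $[r,R']$ closest to $n/m$, with $\rho=R'$ if $m=0$. Then
\[
T^j_{R,r}=T^j_{R,R'}\,T^j_{R',\rho}\,T^j_{\rho,r},\qquad
e^{-m(R'-\rho)}(r/\rho)^n=e^{-\Phi_{m,n}(r,R')}\le Ce^{-\Phi_{m,n}(r,R)} .
\]
We bound the third factor by Proposition \ref{prop:spin}, and the second by Proposition \ref{prop:mass}(b). For the first, cut $[R',R]$ into $\lceil2/q\rceil$ equal pieces, and use Lemma \ref{lem:HS}(a) and H\"older's inequality. The result is
\begin{equation}\label{sector}
\|T^j_{R,r}\|_q\le CN_j^c\,e^{-\Phi_{m,n}(r,R)} .
\end{equation}
We always have $\Phi_{m,n}\ge\Phi_{m,s}$. Once $n\ge CN$, we have
\[
\Phi_{m,n}\ge n\log(R/r)\ge\Phi_{m,s}+\tfrac n2\log(R/r).
\]
So for every $\alpha\ge0$, with a constant that also depends on $\alpha$,
\begin{equation}\label{sum}
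\sum\nolimits_jN_j^\alpha\,e^{-q\Phi_{m,n}(r,R)}\le CN^{\alpha+1}e^{-q\Phi_{m,s}(r,R)} .
\end{equation}
The claim follows from Proposition \ref{prop:dec}, since the multiplicities satisfy $2j+1\le2N_j$.
\end{proof}

\section{Trace class and split property for free fields}

\begin{definition}[\cite{DL}]
An inclusion $\N\subset\M$ of von Neumann algebras is {\it split} if $\N\subset\B\subset\M$ for some type I factor $\B$. A net has the {\it split property} if $\A(O_1)\subset\A(O_2)$ is split for all non-empty, bounded, open, causally closed regions $O_1\Subset O_2$.
\end{definition}

Let $\A$ be a free field net as in Sect.~\ref{s:fields}. We write $T(O_2,O_1)$ for the operator $T$ of the inclusion $H(O_1)\subset H(O_2)$. By (\ref{GT}), the $L^2$-nuclearity condition of \cite{BDL} asks that $\Gamma(T(O_2,O_1))$ be of trace class.

To reach the exact splitting radius, we need the fact that the Hilbert--Schmidt class already suffices. The proof is a variation on the criteria of \cite{BDL1}; see \cite{Fid} for an abstract characterization of split inclusions. Xu \cite{Xu} has recently used the same Hilbert--Schmidt norm to bound the mutual information of conformal nets.

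\begin{proposition}\label{prop:suff}
Let $O_1\Subset\wh O_1\Subset\wh O_2\Subset O_2$ be non-empty bounded open sets, with $O_2$ causally closed. If $T(\wh O_2,\wh O_1)\in\Sch_2$, then $\A(O_1)\subset\A(O_2)$ is split.
\end{proposition}
\begin{proof}
Put $\N=\A(\wh O_1)$, $\M=\A(\wh O_2)$ and $T=T(\wh O_2,\wh O_1)$. By Proposition \ref{prop:mass}(a) and Sect.~\ref{s:secq}, $\Gamma(T)\in\Sch_2$.

\smallskip
{\it Normality.} For $a\in\N$ and $b\in\M'$, equation (\ref{GT}) gives
\[
\omega(ba)=\big\langle J_\M\Delta_{\M'}^{1/4}b\Omega,\ \Gamma(T)\,\Delta_\N^{1/4}a\Omega\big\rangle
=\big\langle\Xi,\ \Delta_\N^{1/4}a\Omega\otimes\Delta_{\M'}^{1/4}b\Omega\big\rangle
\]
for some $\Xi\in\mathrm F\otimes\mathrm F$, since the bilinear form in the middle is Hilbert--Schmidt. Let $\Delta_\otimes=\Delta_\N\otimes\Delta_{\M'}$. On $\N\botimes\M'$ we have $\|\Delta_\otimes^{1/4}x(\Omega\otimes\Omega)\|\le\|x\|$. Approximating $\Xi$ by vectors in the domain of $\Delta_\otimes^{1/4}$, we see that $x\mapsto\langle\Xi,\Delta_\otimes^{1/4}x(\Omega\otimes\Omega)\rangle$ is a normal functional. It is a state, by the Kaplansky density theorem. Its GNS representation is a normal representation $\pi$ of $\N\botimes\M'$ on $\mathrm F$, with $\pi(a\otimes b)=ab$.

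\smallskip
{\it Faithfulness.} Let $e\ne0$ be the central support of $\pi$. Let $f$ be a projection in $\R_0=\A(O_1)\botimes\A(O_2)'$ with $\pi(f)=0$, that is, $ef=0$. Let $U(t)$ be the time translations on $\mathrm F\otimes\mathrm F$. For small $|t|$, the projection $U(t)fU(t)^*$ lies in $\N\botimes\M'$ and so commutes with $e$. By (B1), $eU(t)f(\Omega\otimes\Omega)=0$ for all $t$. Averaging over $t$ gives $(\omega\otimes\omega)(f)\,e(\Omega\otimes\Omega)=0$. Since $\Omega\otimes\Omega$ is separating, $f=0$. Thus $\pi$ is faithful on $\R_0$.

\smallskip
{\it Spatiality.} There is a double cone $O_3\subset O_2$ spacelike to $O_1$. To see this, choose $\eps>0$ such that $\ol{O_1}\pm(\eps,\vec0\,)\subset O_2$, and put
\[
t_\pm(\vec x)=\pm\min\nolimits_{y\in\ol{O_1}}\,(\pm y_0+|\vec x-\vec y\,|).
\]
By continuity, $0<t_+(\vec x)-t_-(\vec x)<\eps$ for some $\vec x$. A point $(t,\vec x)$ with $t_-<t<t_+$ is then spacelike to $\ol{O_1}$. It lies in a double cone with both vertices in $O_2$, hence in $O_2$. Take for $O_3$ a small double cone around it.

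Let $\B_0$ be the even part of $\A(O_3)$. Apply (B2) to the even subnet, and to a non-trivial projection in a smaller double cone together with its complement. It follows that $\B_0$ is properly infinite. The commutant of $\R_0$ contains $1\otimes\B_0$, and that of $\pi(\R_0)$ contains $\B_0$. On separable Hilbert spaces, an isomorphism between von Neumann algebras with properly infinite commutants is spatial. So $\pi(x)=uxu^*$ on $\R_0$, for a unitary $u:\mathrm F\otimes\mathrm F\to\mathrm F$. The type I factor $u(\B(\mathrm F)\otimes1)u^*$ lies between $\A(O_1)$ and $\A(O_2)$.
\end{proof}

The converse is a law of large numbers. Related arguments for scalar fields appear in \cite{DDFL,HKF}.

\begin{proposition}\label{prop:nec}
Let $H_i\subset\wt H_i$ be countably many inclusions of standard subspaces, each of Bose or Fermi type, with correlations $\gamma_i$. If $\N=\R(\bigoplus H_i)\subset\M=\R(\bigoplus\wt H_i)$ is split, then $\sum_i\gamma_i^2<\infty$.
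\end{proposition}
\begin{proof}
Choose unit vectors $h_i\in H_i$ and $k_i\in\wt H_i'$ with $\langle k_i,h_i\rangle\ge\gamma_i/2$. For bosons, put $a_i=\sin\varphi(h_i)$ and $b_i=\sin\varphi(k_i)$. For fermions, put $a_i=\varphi(h_i)$ and $b_i=i(-1)^{N_f}\varphi(ik_i)$. These are self-adjoint contractions in $\N$ and $\M'$ respectively.

The number $c_i=\omega(a_ib_i)$ equals $e^{-1}\sinh\langle k_i,h_i\rangle$ for bosons and $\langle k_i,h_i\rangle$ for fermions. So $c_i\ge\gamma_i/2e$. For $i\ne i'$ we have $\omega(a_ia_{i'})=0$ and $\omega(a_ib_i\,a_{i'}b_{i'})=c_ic_{i'}$.

Since the inclusion is split, $\phi(ab)=\omega(a)\omega(b)$ defines a faithful normal state on $\N\vee\M'\cong\N\botimes\M'$. Suppose that $S_l=\sum_{i\le l}c_i^2\to\infty$, and put $x_l=S_l^{-1}\sum_{i\le l}c_ia_ib_i$. Then
\[
\phi(x_l^2)\le1/S_l,\qquad \omega\big((x_l-1)^2\big)\le1/S_l .
\]
The spectral projections $e_l$ of $x_l$ for $[\frac12,\infty)$ therefore satisfy $\phi(e_l)\to0$ and $\omega(e_l)\to1$. The first limit forces $e_l\to0$ strongly, which contradicts the second.
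\end{proof}

Write $\Phi_i=\Phi_{m_i,s_i}$. For $r>0$ and $q>0$, define
\[
R_q(r)=\inf\Big\{R>r:\ \sum\nolimits_ie^{-q\Phi_i(r,R)}<\infty\Big\}\in[r,\infty].
\]

\begin{theorem}[Splitting radius]\label{thm:radius}
Let $\A$ be the free field net of any countable family $(m_i,s_i)$, and let $0<r<R$.
\begin{itemize}\itemsep0mm
\item[(a)] The inclusion $\A(O_r)\subset\A(O_R)$ is split if $R>R_2(r)$, and is not split if $R<R_2(r)$.
\item[(b)] The operator $\Delta_{\A(O_R)}^{1/4}\Delta_{\A(O_r)}^{-1/4}$ is in $\Sch_q$ if $R>R_q(r)$, and is not in $\Sch_q$ if $R<R_q(r)$.
\end{itemize}
\end{theorem}
\begin{proof}
For $\rho<\rho'$ in a compact subset of $(0,\infty)$, we have, uniformly in $i$,
\begin{equation}\label{lin}
c\,(\rho'-\rho)(m_i+s_i)\le\Phi_i(\rho,\rho')\le C\,(\rho'-\rho)(m_i+s_i).
\end{equation}
Let $R_q(r)<R''<R'<R$. If $r'>r$ is close enough to $r$, then (\ref{lin}) gives $\Phi_i(r',R')\ge\Phi_i(r,R'')+c'(m_i+s_i)$ for some $c'>0$. The last term absorbs the powers of $N$ in Theorem \ref{thm:one}. Hence $T(O_{R'},O_{r'})\in\Sch_q$, and so $T(O_R,O_r)\in\Sch_q$. The positive statements now follow from Propositions \ref{prop:suff} and \ref{prop:mass}(a), and Sect.~\ref{s:secq}.

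Conversely, let $\gamma_i=\gamma_{m_i,s_i}(r,R)$. If the inclusion is split, then $\sum\gamma_i^2<\infty$ by Proposition \ref{prop:nec}. If the operator in (b) is in $\Sch_q$, then $\sum\gamma_i^q<\infty$, because $\gamma\le\|T\|$. For each $R'>R$, Theorem \ref{thm:one} and (\ref{lin}) bound $e^{-\Phi_i(r,R')}$ by a constant times $\gamma_i$. So $R\ge R_2(r)$ in the first case, and $R\ge R_q(r)$ in the second.
\end{proof}

\begin{theorem}[Split property]\label{thm:split}
For the free field net $\A$ of a countable family $(m_i,s_i)$, the following are equivalent.
\begin{itemize}\itemsep0mm
\item[(i)] $\sum_ie^{-\beta(m_i+s_i)}<\infty$ for every $\beta>0$.
\item[(ii)] For all non-empty bounded open sets $O_1\Subset O_2$, the operator $\Delta_{\A(O_2)}^{1/4}\Delta_{\A(O_1)}^{-1/4}$ lies in every $\Sch_q$. In particular, it is of trace class.
\item[(iii)] $\A$ has the split property.
\item[(iv)] For some $r>0$, the inclusion $\A(O_r)\subset\A(O_R)$ is split for all $R>r$.
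\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). We work with the direct sum of the graphs of all the particles. Choose a double cone $O_r\supset O_1$, and $R>r$. For $\beta=4R$, the operator $B$ of Proposition \ref{prop:mass}(c) for the region $O_1$ factors as
\[
B=B_R\;T(O_R,O_r)\;T(O_r,O_1),
\]
where $B_R$ is the corresponding map for $O_R$. In each sector, $\|B_R\|\le\sqrt2\,\Lambda$ by Lemma \ref{lem:HS}(b). By (\ref{sector}), (\ref{sum}), (\ref{lin}) and (i), the product $B_R\,T(O_R,O_r)$ lies in every $\Sch_q$. Apply Proposition \ref{prop:mass}(c), with any sufficiently small $d$. It shows that $T(O_2,O_1)$ lies in every $\Sch_q$. By Proposition \ref{prop:mass}(a), so does its second quantization.

(ii)$\Rightarrow$(iii) follows from Proposition \ref{prop:suff}, and (iii)$\Rightarrow$(iv) is clear. Finally, (iv) gives $R_2(r)=r$ by Theorem \ref{thm:radius}, and this is (i) by (\ref{lin}).
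\end{proof}

\begin{corollary}[Hagedorn spectra]
Let $\beta_H=\inf\{\beta>0:\sum_ie^{-\beta m_i}<\infty\}$. Then $R_q(r)\le r+\beta_H/q$. Equality holds if the spins are bounded, or if $s_i\le rm_i$ for all but finitely many $i$. In these cases the splitting distance of concentric double cones is $\beta_H/2$, while the threshold for $L^2$-nuclearity is the distance $\beta_H$.
\end{corollary}
\begin{proof}
We have $0\le\Phi_{m,s}(r,R)-m(R-r)\le s\log(R/r)$, and the difference vanishes if $s\le rm$.
\end{proof}

In particular, the splitting distance of the model in \cite{DDFL,HKF} is $d_0$. At distances between $d_0$ and $2d_0$, its inclusions are split although $L^2$-nuclearity fails.

\begin{corollary}[Massless towers]
Suppose that all particles are massless, and that helicity $h$ occurs $n_h<\infty$ times. Then
\[
R_2(r)=r\cdot\max\Big(1,\ \limsup\nolimits_{h\to\infty}n_h^{1/2h}\Big).
\]
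The split property holds if and only if $n_h$ grows subexponentially.
\end{corollary}
\begin{proof}
The series that defines $R_2(r)$ is the power series $\sum_hn_h(r/R)^{2h}$.
\end{proof}

Nothing is lost by considering only direct sums of particles of finite spin. Infinite spin representations have no vectors localized in double cones \cite{LMR}. Suppose next that a net contains a direct summand $\int^\oplus H_{m,s}(O)\,d\mu(m)$, with $\mu$ a non-zero measure without atoms. Some bounded interval then contains infinitely many disjoint sets of positive measure. The correlation of the summand belonging to each set is the essential supremum of $\gamma_{m,s}$ over that set, and these are bounded below by Theorem \ref{thm:one}. By Proposition \ref{prop:nec}, no inclusion $\A(O_r)\subset\A(O_R)$ is split. For scalar generalized free fields, failure of the split property goes back to \cite{DL}.

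\section{Outlook: The critical radius and other regions}

Theorem \ref{thm:radius} makes no statement at $R=R_2(r)$. The answer there depends on the powers of $1+m+s$, which Theorem \ref{thm:one} does not determine. One would need the precise asymptotics of the Hilbert--Schmidt norm of the correlations, uniformly across the transitions at $mr=s$ and $mR=s$.

The exact threshold is also confined to concentric double cones, whereas Theorem \ref{thm:split} holds for general regions. The bound of Proposition \ref{prop:mass}(b) applies to any pair of regions, but Proposition \ref{prop:spin} relies on a common time axis. It would be interesting to find the quantity that replaces (\ref{Phi}) for two double cones in general position.

\end{document}
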